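\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\JJ}{\mathbb J}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\ex}{\bm e}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of the polynomial Dunford--Zygmund theorem]{A short proof of the polynomial\\ Dunford--Zygmund theorem for flows}
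\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosz, Langowski, Mirek and Plewa proved that multiparameter polynomial ergodic averages of commuting flows satisfy maximal and uniform oscillation inequalities on $L^p$, $p\in(1,\infty)$, and converge in norm and almost everywhere. We give a short proof of their theorem in full generality. Before one integrates along the polynomial orbit, each frequency piece of the average is a tensor product of one-dimensional operators. As a result, a single square function, estimated by Littlewood--Paley theory on the line and by Plancherel's theorem, controls both the maximal function and the oscillations. The proof needs no induction on the number of monomials, no bootstrap and no Rademacher--Menshov inequality, and it does not meet the ``parameters-gluing'' obstruction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

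\section{Introduction}

\subsection{Main result}
Dunford \cite{D} and Zygmund \cite{Z} showed in 1951 that Birkhoff's theorem remains true on $L^p$, $p\in(1,\infty)$, when several flows are averaged over rectangles whose sides tend to infinity at unrelated speeds. Kosz, Langowski, Mirek and Plewa \cite{KLMP} obtained a quantitative version of this result for polynomial orbits of commuting flows. This note gives a simpler proof of their theorem.

Let $(X,\mu)$ be a $\sigma$-finite measure space. Let $(T_1^t)_{t\in\RR},\dots,(T_d^t)_{t\in\RR}$ be commuting measure-preserving flows on $X$ such that $(x,t_1,\dots,t_d)\mapsto T_1^{t_1}\cdots T_d^{t_d}x$ is measurable. Let $P_1,\dots,P_d$ be real polynomials in $k$ variables, of degree at most $m$, where $d,k,m\in\ZZ_+$. For $s\in\RR_+^k$ write $[0,s]\coloneqq[0,s_1]\times\dots\times[0,s_k]$ and
\[
\calA_sf(x)\coloneqq\frac1{s_1\cdots s_k}\int_{[0,s]}f\big(T_1^{P_1(t)}\cdots T_d^{P_d(t)}x\big)\dif t,\qquad x\in X.
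\]
Let $\mathfrak S_J$ be the set of sequences $I=(I_0,\dots,I_J)$ in $\RR_+^k$ that increase strictly in every coordinate. For $I\in\mathfrak S_J$ and $\JJ\subseteq\RR_+^k$, the oscillation of a family of complex numbers $(a_s)$ is
\[
O^2_{I,J}(a_s:s\in\JJ)\coloneqq\Big(\sum_{j=1}^J\sup_{s\in\BB_j\cap\JJ}|a_s-a_{I_{j-1}}|^2\Big)^{1/2},
\qquad \BB_j\coloneqq\prod_{i=1}^k[I_{j-1,i},I_{j,i}).
\]

\begin{theorem}[Kosz, Langowski, Mirek and Plewa \cite{KLMP}]\label{thm:main}
In the above setting let $f\in L^p(X)$.
\begin{itemize}
\item[\rm(i)] If $p\in(1,\infty)$, then $\calA_sf$ converges in $L^p(X)$ as $\min\{s_1,\dots,s_k\}\to\infty$.
\item[\rm(ii)] If $p\in(1,\infty)$, then $\calA_sf$ converges almost everywhere as $\min\{s_1,\dots,s_k\}\to\infty$.
\item[\rm(iii)] If $p\in(1,\infty]$, then
\[
\big\|\sup_{s\in\RR_+^k}|\calA_sf|\big\|_{L^p(X)}\le C\|f\|_{L^p(X)}.
\]
\item[\rm(iv)] If $p\in(1,\infty)$, then
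\[
\sup_{J\in\ZZ_+}\sup_{I\in\mathfrak S_J}\big\|O^2_{I,J}(\calA_sf:s\in\RR_+^k)\big\|_{L^p(X)}\le C\|f\|_{L^p(X)}.
\]
\end{itemize}
The constant $C$ depends only on $p$, $k$ and $m$.
\end{theorem}

We add two comments on the statement.
\begin{enumerate}[label=\arabic*.]
\item The constant is independent of $d$, of the flows and of the coefficients of the polynomials. Its dependence on $k$, which is left implicit in \cite{KLMP}, is unavoidable, as one sees by testing (iii) on tensor products when $P_i(t)=t_i$.
\item For the coordinate shifts of $X=\RR^d$, part (iv) is the oscillation inequality for multiparameter Radon operators, the second main result of \cite{KLMP}. The abstract variational theorem of \cite[Section 3]{KLMP} is a tool that we neither use nor reprove.
\end{enumerate}

\subsection{Earlier work on continuous and discrete averages}
The Euclidean form of (iii) is due to Ricci and Stein \cite{RS}; special cases appear in \cite{Duo}. We do not assume it, and it will be proved together with (iv). Multiparameter oscillations were introduced by Jones, Rosenblatt and Wierdl \cite{JRW} for linear orbits. Mirek, Szarek and Wright \cite{MSzW} treated polynomials with separated variables.

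The analogue of (ii) with sums in place of integrals is the multiparameter Bellow--Furstenberg problem. It was solved by Bourgain \cite{B} for $d=k=1$, by Bourgain, Mirek, Stein and Wright \cite{BMSW} for $d=1$, and recently in general by Hejna-{\L}y\.zwa, Kim, Langowski, Mirek, Song and Wright \cite{HKLMSW}. The last paper uses a multiparameter circle method to prove an oscillation inequality for lacunary parameters. We know of no earlier proof of Theorem~\ref{thm:main}(iv) other than the one in \cite{KLMP}.

\subsection{Reductions and strategy of the proof}\label{sec:red}
Let
\[
\Gamma\coloneqq\{\gamma\in\NN^k:1\le\gamma_1+\dots+\gamma_k\le m\},\qquad
t^\gamma\coloneqq t_1^{\gamma_1}\cdots t_k^{\gamma_k},\qquad
(t)^\Gamma\coloneqq(t^\gamma)_{\gamma\in\Gamma}\in\RR^\Gamma,
\]
and consider the Radon averages
\[
\calM_sf(x)\coloneqq\frac1{s_1\cdots s_k}\int_{[0,s]}f\big(x+(t)^\Gamma\big)\dif t,\qquad x\in\RR^\Gamma.
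\]

\begin{theorem}\label{thm:radon}
Let $p\in(1,\infty)$. For all $J\in\ZZ_+$, all $I\in\mathfrak S_J$ and all Schwartz functions $f$ on $\RR^\Gamma$,
\[
\big\|\sup_{s\in\RR_+^k}|\calM_sf|\big\|_{L^p(\RR^\Gamma)}
+\big\|O^2_{I,J}(\calM_sf:s\in\RR_+^k)\big\|_{L^p(\RR^\Gamma)}\le C\|f\|_{L^p(\RR^\Gamma)},
\]
where $C$ depends only on $p$, $k$ and $m$.
\end{theorem}

Theorem~\ref{thm:main} follows from this by standard arguments: lifting, Calder\'on's transference \cite{C}, and Bourgain's way of deducing convergence from an oscillation inequality (see \cite[Proposition 2.8]{MSzW}). We include them for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:radon}]
After composing $f$ with $T_1^{P_1(0)}\cdots T_d^{P_d(0)}$ we may assume that $P_j(t)=c_j\cdot(t)^\Gamma$ for some $c_j\in\RR^\Gamma$. Then $U^y\coloneqq T_1^{c_1\cdot y}\cdots T_d^{c_d\cdot y}$ defines a measure-preserving action of $\RR^\Gamma$, and $\calA_sf(x)$ is the mean of $t\mapsto f(U^{(t)^\Gamma}x)$ over $[0,s]$. By Fubini's theorem, for almost every $x$ this function of $t$ is locally integrable, so $s\mapsto\calA_sf(x)$ is continuous. If $p=\infty$, then for almost every $x$ it is essentially bounded by $\|f\|_{L^\infty(X)}$, which gives (iii) in that case. From now on $p\in(1,\infty)$.

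Fix $I\in\mathfrak S_J$ and a finite set $\JJ\subset\RR_+^k$ containing $I_0,\dots,I_J$. Put
\[
\mathfrak N(a_s)\coloneqq\max_{s\in\JJ}|a_s|+O^2_{I,J}(a_s:s\in\JJ).
\]
Each $\calM_s$ is a contraction on $L^p$, so Theorem~\ref{thm:radon} and density give $\|\mathfrak N(\calM_sg)\|_{L^p}\le C\|g\|_{L^p}$ for all $g\in L^p(\RR^\Gamma)$. Let $R\coloneqq\max_{s\in\JJ,\gamma\in\Gamma}s^\gamma$, let $L>0$, and set $g_x(y)\coloneqq f(U^yx)\one_{[-L-R,L+R]^\Gamma}(y)$. Then $\calA_sf(U^yx)=\calM_sg_x(y)$ for $s\in\JJ$ and $y\in[-L,L]^\Gamma$. Integrating in $y$ and $x$ we obtain
\[
(2L)^{|\Gamma|}\|\mathfrak N(\calA_sf)\|_{L^p(X)}^p
\le C^p\int_X\|g_x\|_{L^p(\RR^\Gamma)}^p\dif\mu(x)
=C^p(2L+2R)^{|\Gamma|}\|f\|_{L^p(X)}^p.
\]
Divide by $(2L)^{|\Gamma|}$, let $L\to\infty$, and then let $\JJ$ increase so as to exhaust the rational points. Monotone convergence and continuity in $s$ yield (iii) and (iv).

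Suppose that (ii) fails, and write $\one\coloneqq(1,\dots,1)$. By the Cauchy criterion there are $\varepsilon>0$ and a set $E$ with $0<\mu(E)<\infty$ such that $\sup_{s\in[N,\infty)^k}|\calA_sf-\calA_{N\one}f|>\varepsilon$ on $E$ for every $N>0$. By monotone convergence we can successively choose $1=N_0<N_1<\cdots$ so that, with $I_j\coloneqq N_j\one$,
\[
\int_E\sup_{s\in\BB_j}|\calA_sf-\calA_{I_{j-1}}f|\dif\mu\ge\varepsilon\mu(E),\qquad j\in\ZZ_+.
\]
Summing over $j\le J$ and using H\"older's inequality and (iv), we get $J\varepsilon\mu(E)\le CJ^{1/2}\mu(E)^{1-1/p}\|f\|_{L^p(X)}$. This is false for large $J$, so (ii) holds. Finally, (i) follows from (ii) and (iii) by dominated convergence.
\end{proof}

To prove Theorem~\ref{thm:radon} we split each factor of $\prod_{\gamma\in\Gamma}e^{2\pi it^\gamma\xi_\gamma}$ into a low-frequency bump and dyadic frequency pieces. This writes $\calM_s$ as a sum of operators $\Phi_s\calH_s$, indexed by $D\subseteq\Gamma$ and $h\in\ZZ^D$. Here $\Phi_s$ is a smooth average in the variables outside $D$, and $\calH_s$ acts in the variables $\gamma\in D$ at frequencies $|s^\gamma\xi_\gamma|\simeq2^{h_\gamma}$. Three observations then replace most of the argument in \cite{KLMP}.

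\begin{enumerate}[label=\arabic*.]
\item \emph{The $L^p$ theory is one-dimensional.} When the variable of integration is frozen, $\calH_s$ is built from tensor products of shifted Littlewood--Paley operators on the line. These give bounds that grow polynomially in $h$, for all $p\in(1,\infty)$ at once, whereas on $L^2$ there is exponential decay. This removes the bootstrap for the maximal function, the duality argument for $p>2$, and the induction on the number of monomials.

\item \emph{Short variations need only first differences.} Along an increasing sequence of parameters the boxes $[0,s]$ are nested. So, within a dyadic block, the $1$-variation of the averages is bounded by the mean of the modulus of the integrand, and any gain for the supremum is a gain for the $2$-variation. This removes the multiparameter Rademacher--Menshov inequality, together with the vanishing and mixed-difference conditions needed to apply it.

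\item \emph{Parameters do not glue along a chain.} Infinitely many dyadic blocks of parameters $s$ may produce the same dyadic dilation of $\RR^D$. This is the ``parameters-gluing'' obstruction, which is overcome in \cite[Section 4.4]{KLMP} by a splitting adapted to the rank of the matrix of exponents. We instead index the square function by all dyadic dilations of $\RR^D$. An increasing sequence never returns to a dilation that it has left, and nothing more is needed.
\end{enumerate}

Several ingredients are borrowed. Our decomposition is a frequency-localized form of the inclusion--exclusion decomposition in \cite{KLMP}, which has precursors in \cite{Duo,RS}. Interpolating against an $L^2$ gain is the method of \cite{DR}. Logarithmic bounds for shifted square functions are well known, see \cite{Mu}, and they have been played against power gains for operators along curves, for instance in \cite{GHLR,KMT}. Lemma~\ref{lem:box} is a relative of the Sobolev-type inequalities used for one-parameter short variations, as in \cite{JSW}. In Section~\ref{sec:end}, the product rule combined with the Fefferman--Stein inequality is taken from \cite{KLMP,MSzW}, and the insertion of frequency projections adapted to $I$ follows \cite{MSzW}.

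\subsection{Structure of the paper}
Section~\ref{sec:not} fixes notation and states the four classical results that we quote. Section~\ref{sec:var} contains two lemmas in which polynomials play no role. Theorem~\ref{thm:radon} is proved in Section~\ref{sec:rad}.

\section{Notation}\label{sec:not}

\subsection{Basic notation}
We write $\NN=\{0,1,\dots\}$, $\ZZ_+=\{1,2,\dots\}$ and $\RR_+=(0,\infty)$. For a vector $v$, the symbol $|v|$ denotes its maximum norm. The mean over a box $B$ with respect to Lebesgue measure is $\EE_{u\in B}$. Constants implied by $\lesssim$ depend only on $k$, $m$ and the Lebesgue exponents involved.

\subsection{Fourier multipliers}
Let $\ex(z)\coloneqq e^{2\pi iz}$. The operator with Fourier multiplier $\mathfrak m$ is denoted by $T[\mathfrak m]$, normalized so that $T[\ex(y\cdot\xi)]f(x)=f(x+y)$. Fix a smooth function $\varphi\colon\RR\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$, and let $\psi(\eta)\coloneqq\varphi(\eta)-\varphi(2\eta)$. Then $\psi(\eta)=0$ unless $1/2<|\eta|<2$, and for $\eta\ne0$ we have
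\begin{equation}\label{eq:psi}
\sum_{n\in\ZZ}\psi(2^n\eta)=1,\qquad\sum_{n\ge0}\psi(2^n\eta)=\varphi(\eta),\qquad\sum_{n\in\ZZ}|\psi(2^n\eta)|\le2.
\end{equation}

\subsection{Chains and the variation norm}
We write $s\preceq s'$ if every coordinate of $s$ is at most the corresponding coordinate of $s'$. A \emph{chain} is a finite sequence $s^{(0)}\preceq\dots\preceq s^{(L)}$. For $\JJ\subseteq\RR_+^k$ let
\[
V(a_s:s\in\JJ)\coloneqq\sup_{s\in\JJ}|a_s|+\sup\Big(\sum_{j=1}^L|a_{s^{(j)}}-a_{s^{(j-1)}}|^2\Big)^{1/2},
\]
where the second supremum is over all chains in $\JJ$. If $I\in\mathfrak S_J$ and $s^{(j)}\in\BB_j$, then $I_0\preceq s^{(1)}\preceq I_1\preceq s^{(2)}\preceq\cdots$ is a chain. Therefore
\begin{equation}\label{eq:OV}
O^2_{I,J}(a_s:s\in\RR_+^k)\le V(a_s:s\in\RR_+^k).
\end{equation}

\subsection{Classical results}
All Lebesgue exponents in this list belong to $(1,\infty)$.
\begin{enumerate}[label={\rm(T\arabic*)},itemsep=3pt]
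\item\label{T:FS} \emph{The Fefferman--Stein inequality} \cite{FS}. For $E\subseteq\Gamma$ let $\HL_E$ be the composition, in a fixed order, of the one-dimensional Hardy--Littlewood maximal operators in the variables $x_\gamma$, $\gamma\in E$, with $\HL_\emptyset f=|f|$. Then $(f_j)\mapsto(\HL_Ef_j)$ is bounded on $L^p(\RR^\Gamma;\ell^2)$. We use this together with the usual pointwise bound
\begin{equation}\label{eq:HL}
\Big|T\Big[\prod_{\gamma\in E}\varphi(2^{n_\gamma}\xi_\gamma)\Big]f\Big|\lesssim\HL_Ef,\qquad n\in\ZZ^E.
\end{equation}

\item\label{T:CZ} \emph{The Calder\'on--Zygmund theorem} \cite{BCP}, \cite[Chapter II, \S5]{S}. Let $H,H'$ be separable Hilbert spaces, and let $K$ be a Schwartz function on $\RR$ with values in the bounded operators from $H$ to $H'$. Suppose that convolution with $K$ has norm at most $A$ on $L^2$, and that $\int_{|x|>2|v|}\|K(x-v)-K(x)\|\dif x\le A$ for all $v\neq0$. Then $\|K*f\|_{L^p(\RR;H')}\lesssim A\|f\|_{L^p(\RR;H)}$.

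\item\label{T:M} \emph{The Marcinkiewicz interpolation theorem.} Suppose that a sublinear operator $S$ maps $L^{q_i}(\ell^2)$ to $L^{q_i}$ with norm at most $A_i$ for $i=0,1$. If $\frac1p=\frac{1-\tau}{q_0}+\frac\tau{q_1}$ with $\tau\in(0,1)$, then $S$ maps $L^p(\ell^2)$ to $L^p$ with norm $\lesssim A_0^{1-\tau}A_1^\tau$. (Given $f$, apply the scalar theorem to $g\mapsto S(gf/\|f\|_{\ell^2})$, with $0/0=0$.)

\item\label{T:vdC} \emph{The van der Corput estimate} \cite[Proposition 2.1]{SW}. For $\eta\in\RR^\Gamma\setminus\{0\}$ and $\theta\in[1/2,1]^k$,
\[
\Big|\EE_{u\in[0,\theta]}\ex\Big(\sum_{\gamma\in\Gamma}\eta_\gamma u^\gamma\Big)\Big|\lesssim|\eta|^{-1/m}.
\]
\end{enumerate}

\section{Variation and square function inequalities}\label{sec:var}

\subsection{Averages over nested boxes}
Let $Q\coloneqq(1/2,1]^k$. The first bound below will be used on $L^p$ and the second on $L^2$.

\begin{lemma}\label{lem:box}
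Let $F$ be continuous on $[0,1]^k$ and let $G(\theta)\coloneqq\EE_{u\in[0,\theta]}F(u)$ for $\theta\in Q$. Then
\begin{align}
V(G(\theta):\theta\in Q)&\lesssim\|F\|_{L^1([0,1]^k)},\label{eq:box1}\\
V(G(\theta):\theta\in Q)^2&\lesssim\lambda\|F\|_{L^2([0,1]^k)}^2+\lambda^{-2k-1}\|G\|_{L^2(Q)}^2,\qquad\lambda\in(0,1].\label{eq:box2}
\end{align}
\end{lemma}

\begin{proof}
Each box $[0,\theta]$ has measure at least $2^{-k}$, so $\sup_Q|G|\le2^k\|F\|_{L^1}$. The function $F-G(\theta')$ has mean $G(\theta)-G(\theta')$ over $[0,\theta]$ and mean zero over $[0,\theta']$. Hence
\begin{equation}\label{eq:sym}
|G(\theta)-G(\theta')|\lesssim\int_{[0,\theta]\triangle[0,\theta']}\big(|F(u)|+\|F\|_{L^1}\big)\dif u,\qquad\theta,\theta'\in Q.
\end{equation}
Along a chain the boxes are nested, so the symmetric differences of consecutive boxes are disjoint. The moduli of the increments of $G$ therefore have sum $\lesssim\|F\|_{L^1}$. Each of them is at most $2\sup_Q|G|$, and so
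\begin{equation}\label{eq:geom}
V(G(\theta):\theta\in Q)^2\lesssim\|F\|_{L^1}\sup_Q|G|.
\end{equation}
This proves \eqref{eq:box1}.

The set $[0,\theta]\triangle[0,\theta']$ has measure at most $k|\theta-\theta'|$. By \eqref{eq:sym} and the Cauchy--Schwarz inequality, $|G(\theta)|\lesssim|\theta-\theta'|^{1/2}\|F\|_{L^2}+|G(\theta')|$. Averaging in $\theta'$ over a subcube of $Q$ of side $\lambda^2/2$ that contains $\theta$, we get
\[
\sup_Q|G|\lesssim\lambda\|F\|_{L^2}+\lambda^{-k}\|G\|_{L^2}.
\]
To obtain \eqref{eq:box2}, insert this in \eqref{eq:geom} and use $\|F\|_{L^1}\le\|F\|_{L^2}$ and $\lambda^{-k}ab\le\lambda a^2+\lambda^{-2k-1}b^2$.
\end{proof}

\subsection{Shifted Littlewood--Paley operators}
For $n\in\ZZ$ and $z\in\RR$ define an operator on the line by
\[
\Delta_{n,z}\coloneqq T\big[\ex(z2^n\eta)\psi(2^n\eta)\big].
\]
We need the following form of the shifted square function estimate. The proof is the usual one.

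\begin{lemma}\label{lem:LP}
Let $p\in(1,\infty)$ and $z\in\RR$, and let $H$ be a separable Hilbert space. Let $(N_j)$ be a sequence of finite subsets of $\ZZ$ such that each integer belongs to $N_j$ for at most three values of $j$. Then
\[
\Big\|\Big(\sum_j\Big\|\sum_{n\in N_j}\Delta_{n,z}f\Big\|_H^2\Big)^{1/2}\Big\|_{L^p(\RR)}\lesssim\log(2+|z|)\,\|f\|_{L^p(\RR;H)}.
\]
\end{lemma}

\begin{proof}
We may assume that there are finitely many sets $N_j$, and we apply \ref{T:CZ} with $H'=\ell^2(H)$. For any numbers $c_n$ we have $(\sum_j|\sum_{n\in N_j}c_n|^2)^{1/2}\le3\sum_n|c_n|$. By \eqref{eq:psi} and Plancherel's theorem, the $L^2$ norm of our operator is thus at most $6$.

The kernel of $\Delta_{n,z}$ is $2^{-n}\Psi(2^{-n}x+z)$, where the Schwartz function $\Psi$ is the kernel of $T[\psi]$. After rescaling, the integral in \ref{T:CZ} is therefore at most
\[
3\sum_{n\in\ZZ}\int_{|x|>2|v_n|}|\Psi(x+z-v_n)-\Psi(x+z)|\dif x,\qquad v_n\coloneqq2^{-n}v.
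\]
The $n$-th integral is at most $|v_n|\|\Psi'\|_{L^1}$. It is also at most
\[
2\int_{|x|>|v_n|}|\Psi(x+z)|\dif x\lesssim\min\Big\{1,\frac{1+|z|}{|v_n|}\Big\},
\]
because $\int|x||\Psi(x+z)|\dif x\lesssim1+|z|$. So the terms with $|v_n|\le1$ or $|v_n|\ge1+|z|$ have sum $\lesssim1$. There are $\lesssim\log(2+|z|)$ other terms, and each of them is $\lesssim1$.
\end{proof}

Let $\Delta^\gamma_{n,z}$ denote $\Delta_{n,z}$ acting in the variable $x_\gamma$ of $\RR^\Gamma$. Take the sets $N_j$ to be the singletons and apply Lemma~\ref{lem:LP} in one variable after another, with the Hilbert spaces $\ell^2$, $\ell^2(\ZZ;\ell^2)$, and so on. For $D\subseteq\Gamma$, $z\in\RR^D$ and $p\in(1,\infty)$ this gives
\begin{equation}\label{eq:LP}
\Big\|\Big(\sum_j\sum_{n\in\ZZ^D}\Big|\Big(\prod_{\gamma\in D}\Delta^\gamma_{n_\gamma,z_\gamma}\Big)f_j\Big|^2\Big)^{1/2}\Big\|_{L^p(\RR^\Gamma)}
\lesssim\Big(\prod_{\gamma\in D}\log(2+|z_\gamma|)\Big)\|(f_j)\|_{L^p(\RR^\Gamma;\ell^2)}.
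\end{equation}

\section{Maximal and oscillation inequalities for Radon operators}\label{sec:rad}

We now prove Theorem~\ref{thm:radon}. All $L^p$ norms in this section are taken on $\RR^\Gamma$.

\subsection{Decomposition}
For $s\in\RR_+^k$ define $l(s)\in\ZZ^k$, $\theta(s)\in Q$ and integers $n_\gamma(s)$ by
\[
s_i=2^{l_i(s)}\theta_i(s)\quad(1\le i\le k),\qquad n_\gamma(s)\coloneqq\gamma\cdot l(s)\quad(\gamma\in\Gamma).
\]
The functions $l_i$ and $n_\gamma$ are nondecreasing with respect to $\preceq$. The substitution $t_i=2^{l_i(s)}u_i$ shows that the multiplier of $\calM_s$ is
\begin{equation}\label{eq:mult}
\EE_{u\in[0,\theta(s)]}\prod_{\gamma\in\Gamma}\ex\big(u^\gamma2^{n_\gamma(s)}\xi_\gamma\big).
\end{equation}
By \eqref{eq:psi}, for all $y,\eta\in\RR$ we have
\[
\ex(y\eta)=\varphi(\eta)+\sum_{h\in\ZZ}\big(\ex(y\eta)-\one_{h\le0}\big)\psi(2^{-h}\eta).
\]
Apply this to each factor in \eqref{eq:mult}, with $y=u^\gamma$ and $\eta=2^{n_\gamma(s)}\xi_\gamma$, and multiply out. The result is
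\begin{equation}\label{eq:dec}
\calM_sf=\sum_{D\subseteq\Gamma}\sum_{h\in\ZZ^D}\Phi^D_s\calH^{D,h}_sf,
\end{equation}
where, writing $n_D(s)\coloneqq(n_\gamma(s))_{\gamma\in D}$,
\[
\Phi_s^D\coloneqq T\Big[\prod_{\gamma\in\Gamma\setminus D}\varphi(2^{n_\gamma(s)}\xi_\gamma)\Big],\qquad
\calH^{D,h}_s\coloneqq\EE_{u\in[0,\theta(s)]}\calK^{D,h}_{n_D(s),u},
\]
and, for $n\in\ZZ^D$ and $u\in[0,1]^k$,
\begin{equation}\label{eq:K}
\begin{split}
\calK^{D,h}_{n,u}&\coloneqq T\Big[\prod_{\gamma\in D}\big(\ex(u^\gamma2^{n_\gamma}\xi_\gamma)-\one_{h_\gamma\le0}\big)\psi(2^{n_\gamma-h_\gamma}\xi_\gamma)\Big]\\
&=\prod_{\gamma\in D}\Big(\Delta^\gamma_{n_\gamma-h_\gamma,\,2^{h_\gamma}u^\gamma}-\one_{h_\gamma\le0}\,\Delta^\gamma_{n_\gamma-h_\gamma,\,0}\Big).
\end{split}
\end{equation}
At each frequency at most $3^{|\Gamma|}$ of the multipliers in \eqref{eq:dec} are nonzero, and all are bounded by $2^{|\Gamma|}$. So for Schwartz $f$ the identity \eqref{eq:dec} holds at every point. If $D=\emptyset$, then $\ZZ^D=\{0\}$ and $\calH_s^{D,h}$ is the identity.

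From now on we fix $D$ and $h$ and drop them from the notation. No implicit constant will depend on them. The square function that governs the proof is
\[
\calG f\coloneqq\Big(\sum_{n\in\ZZ^D}(\calG_nf)^2\Big)^{1/2},\qquad
\calG_nf(x)\coloneqq V\big(\EE_{u\in[0,\theta]}\calK_{n,u}f(x):\theta\in Q\big).
\]
In the variables from $D$, the operator $\calK_{n,u}$ is a convolution with a Schwartz function that depends continuously on $u$. Thus $u\mapsto\calK_{n,u}f(x)$ is continuous for almost every $x$ whenever $f\in L^p$. In particular, $\calG_nf$ can be computed using only rational $\theta$, so it is measurable. The operator $\calG$ is sublinear.

\subsection{The square function estimate}

\begin{proposition}\label{prop:G}
For every $p\in(1,\infty)$ there is $\varepsilon>0$, depending only on $p$, $k$ and $m$, such that
\[
\|(\calG f_j)\|_{L^p(\ell^2)}\lesssim2^{-\varepsilon|h|}\|(f_j)\|_{L^p(\ell^2)},\qquad (f_j)\in L^p(\ell^2).
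\]
\end{proposition}

\begin{proof}
\emph{Polynomial growth on $L^q$.} By \eqref{eq:box1} and Minkowski's inequality,
\[
\Big(\sum_j(\calG f_j)^2\Big)^{1/2}\lesssim\int_{[0,1]^k}\Big(\sum_j\sum_{n\in\ZZ^D}|\calK_{n,u}f_j|^2\Big)^{1/2}\dif u.
\]
For fixed $u$, the second line of \eqref{eq:K} writes $\calK_{n,u}$ as a signed sum of at most $2^{|D|}$ operators $\prod_{\gamma\in D}\Delta^\gamma_{n_\gamma-h_\gamma,z_\gamma}$. The shifts $z_\gamma\in\{0,2^{h_\gamma}u^\gamma\}$ do not depend on $n$ and satisfy $|z_\gamma|\le2^{|h|}$. Taking the $L^q$ norm inside the integral and applying \eqref{eq:LP}, we get
\begin{equation}\label{eq:Lq}
\|(\calG f_j)\|_{L^q(\ell^2)}\lesssim(1+|h|)^{|\Gamma|}\|(f_j)\|_{L^q(\ell^2)},\qquad q\in(1,\infty).
\end{equation}

\emph{Exponential decay on $L^2$.} Put $w_n(\xi)\coloneqq\prod_{\gamma\in D}|\psi(2^{n_\gamma-h_\gamma}\xi_\gamma)|$, so that $\sum_{n\in\ZZ^D}w_n^2\lesssim1$. The multiplier of $\calK_{n,u}$ has modulus $\lesssim w_n$. We claim that for $\theta\in Q$ the multiplier of $\EE_{u\in[0,\theta]}\calK_{n,u}$ has modulus $\lesssim2^{-|h|/m}w_n$. Writing $\eta_\gamma=2^{n_\gamma}\xi_\gamma$, we have to check that
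\[
\Big|\EE_{u\in[0,\theta]}\prod_{\gamma\in D}\big(\ex(u^\gamma\eta_\gamma)-\one_{h_\gamma\le0}\big)\Big|\lesssim2^{-|h|/m}
\quad\text{if }2^{h_\gamma-1}<|\eta_\gamma|<2^{h_\gamma+1}\text{ for all }\gamma\in D.
\]
This is trivial for $h=0$. Otherwise choose $\beta\in D$ with $|h_\beta|=|h|$. If $h_\beta<0$, the factor indexed by $\beta$ has modulus $|\ex(u^\beta\eta_\beta)-1|\lesssim2^{-|h|}$, and the other factors are bounded by $2$. If $h_\beta>0$, the product is a signed sum of at most $2^{|D|}$ exponentials $\ex(\sum_{\gamma\in E}\eta_\gamma u^\gamma)$ with $\beta\in E\subseteq D$, and \ref{T:vdC} applies to each of them. This proves the claim.

By \eqref{eq:box2} and Plancherel's theorem, for every $\lambda\in(0,1]$,
\begin{align*}
\|\calG f\|_{L^2}^2
&\lesssim\lambda\int_{[0,1]^k}\sum_{n\in\ZZ^D}\|\calK_{n,u}f\|_{L^2}^2\dif u
+\lambda^{-2k-1}\int_Q\sum_{n\in\ZZ^D}\big\|\EE_{u\in[0,\theta]}\calK_{n,u}f\big\|_{L^2}^2\dif\theta\\
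&\lesssim\big(\lambda+\lambda^{-2k-1}2^{-2|h|/m}\big)\|f\|_{L^2}^2.
\end{align*}
Choose $\lambda=2^{-|h|/(m(k+1))}$, which makes the two terms equal. Applying the bound to each $f_j$ and summing, we get
\begin{equation}\label{eq:L2}
\|(\calG f_j)\|_{L^2(\ell^2)}\lesssim2^{-|h|/(2m(k+1))}\|(f_j)\|_{L^2(\ell^2)}.
\end{equation}
This is the proposition for $p=2$. For $p\ne2$, take $q\in(1,\infty)$ such that $p$ lies strictly between $2$ and $q$, and interpolate between \eqref{eq:Lq} and \eqref{eq:L2} using \ref{T:M}.
\end{proof}

\subsection{Variation along chains}

\begin{lemma}\label{lem:chain}
For every Schwartz function $f$ we have $V(\calH_sf:s\in\RR_+^k)\lesssim\calG f$ pointwise.
\end{lemma}

\begin{proof}
By definition $|\calH_sf|\le\calG_{n_D(s)}f\le\calG f$, so it remains to estimate the increments along a chain. Suppose that an index $i$ satisfies $\gamma_i=0$ for all $\gamma\in D$. Then $n_D(s)$ does not depend on $s_i$ and $\calK_{n,u}$ does not depend on $u_i$, so $\calH_s$ does not depend on $s_i$. We may therefore assume that all such coordinates equal $1$ throughout the chain.

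Let $s\preceq s'$ be two points of the chain. Then $l(s)\preceq l(s')$ and $n_D(s)\preceq n_D(s')$. If $l_i(s)<l_i(s')$ for some $i$, then $\gamma_i>0$ for some $\gamma\in D$, and so $n_\gamma(s)<n_\gamma(s')$. Consequently $n_D(s)=n_D(s')$ implies $l(s)=l(s')$, and hence $\theta(s)\preceq\theta(s')$.

The chain thus splits into consecutive runs on which $n_D$ is constant, and different runs have different values of $n_D$. On the run with value $n$ the points $\theta(s)$ form a chain in $Q$, so the squared increments of $\calH_sf$ within this run add up to at most $(\calG_nf)^2$. The squared increment between neighbouring runs with values $n$ and $n'$ is at most $2(\calG_nf)^2+2(\calG_{n'}f)^2$. The sum of all squared increments is therefore at most $5(\calG f)^2$.
\end{proof}

\subsection{Low frequencies and the final argument}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:radon}]
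By \eqref{eq:dec} and the triangle inequality it suffices to show that
\begin{equation}\label{eq:goal}
\big\|\sup_{s\in\RR_+^k}|\Phi_s\calH_sf|\big\|_{L^p}+\big\|O^2_{I,J}(\Phi_s\calH_sf:s\in\RR_+^k)\big\|_{L^p}\lesssim2^{-\varepsilon|h|}\|f\|_{L^p},
\end{equation}
since the right-hand side is summable over $h\in\ZZ^D$ and $D\subseteq\Gamma$. Write $\HL\coloneqq\HL_{\Gamma\setminus D}$. By \eqref{eq:HL} we have $|\Phi_s\calH_sf|\lesssim\HL(\calG f)$ for all $s$. The bound for the first term in \eqref{eq:goal} follows from \ref{T:FS} and Proposition~\ref{prop:G}.

For the second term, given $\gamma\in\Gamma\setminus D$ and $1\le j\le J$, put
\[
\Lambda_j^\gamma\coloneqq\ZZ\cap\big[n_\gamma(I_{j-1}),n_\gamma(I_j)\big),\qquad
N_j^\gamma\coloneqq\Lambda_j^\gamma+\{-1,0,1\},\qquad
\calS_j^\gamma\coloneqq\sum_{n\in N_j^\gamma}\Delta^\gamma_{n,0}.
\]
For fixed $\gamma$ the sets $\Lambda_j^\gamma$, some of which may be empty, are disjoint. Each integer thus lies in at most three of the sets $N_j^\gamma$, and Lemma~\ref{lem:LP} with $z=0$ gives
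\begin{equation}\label{eq:S}
\|(\calS_j^\gamma f)_j\|_{L^p(\ell^2)}\lesssim\|f\|_{L^p}.
\end{equation}
Moreover $\Delta^\gamma_{n,0}\calS_j^\gamma=\Delta^\gamma_{n,0}$ for $n\in\Lambda_j^\gamma$, by \eqref{eq:psi} and because $\psi(2^n\eta)\psi(2^{n'}\eta)=0$ when $|n-n'|\ge2$.

Let $s\in\BB_j$ and abbreviate $t\coloneqq I_{j-1}$. Since $n_\gamma(t)\le n_\gamma(s)\le n_\gamma(I_j)$, the operator
\[
T\big[\varphi(2^{n_\gamma(t)}\xi_\gamma)-\varphi(2^{n_\gamma(s)}\xi_\gamma)\big]=\sum_{n_\gamma(t)\le n<n_\gamma(s)}\Delta^\gamma_{n,0}
\]
is unchanged by composition with $\calS_j^\gamma$. Now pass from $\Phi_t$ to $\Phi_s$ by changing one factor at a time. This writes $\Phi_s-\Phi_t$ as a sum over $\gamma\in\Gamma\setminus D$. The term indexed by $\gamma$ is a difference of two operators of the form \eqref{eq:HL} with $E=\Gamma\setminus D$, and it is unchanged by composition with $\calS_j^\gamma$. As $\calS_j^\gamma$ commutes with $\calH_t$, we obtain
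\[
|(\Phi_s-\Phi_t)\calH_tf|\lesssim\sum_{\gamma\in\Gamma\setminus D}\HL(\calH_t\calS_j^\gamma f)\le\sum_{\gamma\in\Gamma\setminus D}\HL(\calG\calS_j^\gamma f).
\]
The identity $\Phi_s\calH_s-\Phi_t\calH_t=\Phi_s(\calH_s-\calH_t)+(\Phi_s-\Phi_t)\calH_t$ and \eqref{eq:HL} now give
\[
\sup_{s\in\BB_j}|\Phi_s\calH_sf-\Phi_{I_{j-1}}\calH_{I_{j-1}}f|
\lesssim\HL\Big(\sup_{s\in\BB_j}|\calH_sf-\calH_{I_{j-1}}f|\Big)+\sum_{\gamma\in\Gamma\setminus D}\HL(\calG\calS_j^\gamma f).
\]
Take the $L^p(\ell^2)$ norm, remove $\HL$ by \ref{T:FS}, and apply \eqref{eq:OV} and Lemma~\ref{lem:chain} to the first term on the right. This yields
\[
\big\|O^2_{I,J}(\Phi_s\calH_sf:s\in\RR_+^k)\big\|_{L^p}
\lesssim\|\calG f\|_{L^p}+\sum_{\gamma\in\Gamma\setminus D}\|(\calG\calS_j^\gamma f)_j\|_{L^p(\ell^2)}.
\]
By Proposition~\ref{prop:G} and \eqref{eq:S}, the right-hand side is $\lesssim2^{-\varepsilon|h|}\|f\|_{L^p}$. This proves \eqref{eq:goal}, and with it Theorems~\ref{thm:radon} and~\ref{thm:main}.
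\end{proof}

\end{document}
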